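\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}\newcommand{\Q}{\mathbb{Q}}\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}\newcommand{\OO}{\mathcal{O}}\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}\newcommand{\vep}{\varepsilon}
\newcommand{\str}{\operatorname{str}}\newcommand{\ch}{\operatorname{ch}}
\newcommand{\td}{\operatorname{td}}\newcommand{\rk}{\operatorname{rk}}
\newcommand{\pro}[2]{\par\bigbreak\noindent{\bf#1.\enspace}{\it#2}\par\bigbreak}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\LARGE\bf Cohomology of Projective Manifolds}
\vspace{7pt}
\centerline{\LARGE\bf with Equivalent Derived Categories}
\vspace{.35in}

\subsection*{Introduction}

How much of the cohomology of a projective manifold $X$ can be read from its derived category $D(X)$? Consider first a fourfold whose Hodge numbers $h^{p,q}$ vanish for $p\ne q$. Its Euler characteristic and signature are
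\[ e=2+2b_2+b_4,\qquad \sigma=2-2b_2+b_4. \]
Both depend only on $D(X)$, and so the same is true of $b_2$ and $b_4$.

For a sixfold of the same kind there are three unknowns, and the equations
\[ e=2+2b_2+2b_4+b_6,\qquad \sigma=2-2b_2+2b_4-b_6 \]
no longer suffice. An independent third one is
\begin{equation} c_1c_5=102+42b_2+6b_4-3b_6. \label{six}\end{equation}
This is a case of the formula expressing $c_1c_{n-1}$ in terms of Hodge numbers, on which Salamon's paper \cite{Sa} is based, and which is also due to Narasimhan--Ramanan \cite{NR} and Libgober--Wood \cite{LW}. To use it, one must know that the left-hand side depends only on $D(X)$. Our main result, Theorem~1, is that $c_1c_{n-1}$ is a derived invariant in every dimension $n$.

A conjecture attributed to Kontsevich, which would also follow from one of Orlov on motives \cite{Or2}, predicts that all Hodge numbers are derived invariants. It was proved for threefolds by Popa and Schnell \cite{PS}. Fourfolds were settled recently by means of signatures \cite{An,Ab2}, and Abuaf \cite{Ab2} combined these with the case $c_1=0$ of the Libgober--Wood formula to treat fivefolds with trivial canonical bundle. In higher dimensions there are results for hyper-K\"ahler and related manifolds \cite{Ta,Le,Ab3}. Theorem~1 establishes one more linear consequence of the conjecture, with no assumption on the dimension, the canonical bundle or the equivalence.

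We apply it to sixfolds in Theorem~2. Derived equivalent sixfolds without odd cohomology have the same Betti numbers. Derived equivalent sixfolds with $c_1^2\ne0$ have the same $\chi_y$ genus, and they have the same Hodge numbers as soon as they have the same $b_2$. This falls short of the full conjecture in dimension six, and Section~3 explains what is left.

The method of \cite{Sa} is to differentiate the $\chi_y$ genus at $y=-1$. We do this twice over. The second derivative turns Theorem~1 into a statement about Betti numbers. The first derivative, with coefficients in the $m$th power of the canonical bundle, is a linear function of $m$ with slope $\pm c_1c_{n-1}$. We show that an equivalence changes it by a Lefschetz number, and that such a number cannot grow linearly in $m$.

\subsection*{1. Preliminaries and main results}

A {\it manifold\/} will mean a smooth connected projective variety over $\C$. We identify Chern monomials of top degree with numbers, and all functors on complexes are derived. The Hodge, Poincar\'e and Hirzebruch polynomials of a manifold $X$ are
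\[ H(X;x,y)=\sum h^{p,q}x^py^q,\qquad P(X;t)=H(X;t,t),\qquad \chi(t)=H(X;t,-1). \]

Let $\Theta\colon D(X)\to D(Y)$ be a $\C$-linear exact equivalence between bounded derived categories of coherent sheaves. The following facts are in \cite[Chapter~5]{Hu}. The manifolds have the same dimension $n$, and $\Theta$ is the Fourier--Mukai transform with a kernel $\E\in D(X\times Y)$ which satisfies
\begin{equation} \E\otimes\pi_X^*K_X\cong\E\otimes\pi_Y^*K_Y. \label{serre}\end{equation}
There is an induced isomorphism of rational cohomology which preserves each space $\bigoplus_{p-q=k}H^{p,q}$. Hence
\begin{equation} \sum_{p-q=k}h^{p,q}\quad\hbox{is a derived invariant for each $k$.} \label{hh}\end{equation}
This isomorphism is an isometry for the Mukai pairing $\int v^\vee w\,e^{c_1/2}$, where $v^\vee=i^jv$ for $v\in H^j$. The number $h^{1,0}$ is also a derived invariant \cite{PS}.

The signature argument of \cite{An,Ab2} shows that
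\begin{equation} \sum_{p-q=k}(-1)^qh^{p,q}\quad\hbox{is a derived invariant if $k\equiv n$ mod 2.} \label{sig}\end{equation}
We recall the reason. By (\ref{serre}), the isomorphism commutes with multiplication by $e^{c_1}$, and so by $e^{c_1/2}$. It therefore preserves the form $\int v^\vee\bar w$ on $\bigoplus_{p-q=k}H^{p,q}$, which is Hermitian if $k\equiv n$. The terms with $p+q\ne n$ contribute nothing to its signature. By the Hodge--Riemann relations, the remaining term contributes the sum in (\ref{sig}), up to a sign depending only on $n$ and $k$.

\pro{Theorem 1}{Derived equivalent manifolds of dimension $n$ have the same Chern number $c_1c_{n-1}$.}

\noindent Theorem~2 of \cite{Sa} states that
\begin{equation} c_1c_{n-1}=6\chi''(-1)+\tfrac12n(5-3n)\chi(-1). \label{sal}\end{equation}
With the help of Serre duality and Hodge symmetry, this may be rewritten as
\begin{equation} \sum_j(-1)^j(j-n)^2b_j+\sum_{p,q}(-1)^{p+q}(p-q)^2h^{p,q}=\tfrac13\big(nc_n+2c_1c_{n-1}\big). \label{var}\end{equation}
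The second sum and $c_n=e$ are derived invariants by (\ref{hh}), so Theorem~1 says that the first sum is one as well. The combination of Betti numbers which vanishes on hyper-K\"ahler manifolds \cite[Theorem~1]{Sa} is $\Phi=6\sum(-1)^j(j-n)^2b_j-ne$.

\pro{Corollary}{The numbers $\chi''(-1)$ and $\Phi$ are derived invariants. If $X$ and $Y$ are derived equivalent, then $P(Y;t)-P(X;t)$ is divisible by
\begin{equation} t^2(1+t)^4(1-t)^2(1+t^2). \label{div}\end{equation}}

\noindent Indeed, the difference is $t^n$ times a polynomial in $t+t^{-1}$, so its zeros at $t=\pm1$ have even order. It vanishes at both points by (\ref{hh}), and to order greater than two at $t=-1$ by (\ref{var}). Its value at $t=i$ is zero by (\ref{sig}), since the terms of degree $j\not\equiv n$ cancel by Poincar\'e duality. The factor $t^2$ comes from $b_0$ and $b_1$.

The difference has degree at most $2n-2$, whereas (\ref{div}) has degree 10. The first dimension in which it can be non-zero is therefore six.

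\pro{Theorem 2}{Let $X$ and $Y$ be derived equivalent sixfolds, and put $\vep=b_2(Y)-b_2(X)$.\\
{\rm(i)} The difference $P(Y;t)-P(X;t)$ is $\vep$ times the polynomial {\rm(\ref{div})}.\\
{\rm(ii)} Suppose that $c_1(X)^2\ne0$ in $H^4(X,\Q)$, or more generally that $X$ and $Y$ have the same $h^{2,0}$ and $h^{3,0}$. Then
\begin{equation} H(Y;x,y)-H(X;x,y)=\vep\,xy(1+x)(1+y)(1+xy)(1-xy)^2. \label{hodge}\end{equation}
In particular, $X$ and $Y$ have the same $\chi_y$ genus.}

\noindent Part (i) gives $b_3(Y)-b_3(X)=2\vep$. By (\ref{hh}), the vanishing of all odd Betti numbers is a derived invariant property, and so is the vanishing of all $h^{p,q}$ with $p\ne q$. We obtain

\pro{Corollary}{Let $X$ and $Y$ be derived equivalent sixfolds. If $X$ has no odd cohomology, they have the same Betti numbers. They have the same Hodge numbers in each of the following cases: {\rm(a)} $h^{p,q}(X)=0$ for $p\ne q$; {\rm(b)} $c_1(X)^2\ne0$ and $X$ has no odd cohomology; {\rm(c)} $c_1(X)^2\ne0$ and $b_2(X)=b_2(Y)$.}

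The hypothesis on $c_1^2$ enters through the next result. Abuaf \cite{Ab1} proved that the numbers $h^{p,0}$ are derived invariants for $n\le4$; for later work on $h^{2,0}$, see \cite{Ab3}. We shall apply his argument to the fibres of a fibration determined by $\E$. The symbol $\kappa$ denotes Iitaka dimension.

\pro{Theorem 3}{Let $X$ and $Y$ be derived equivalent manifolds of dimension $n$. Suppose that $\kappa(K_X)\ge n-4$, or that $\kappa(K_X^{-1})\ge n-4$, or that $n=6$ and $c_1(X)^2\ne0$. Then $h^{p,0}(X)=h^{p,0}(Y)$ for all $p$.}

\subsection*{2. Proofs and a generalization}

In view of (\ref{serre}), Theorem~1 is a special case of

\pro{Theorem 4}{Let $\E$ be the kernel of an equivalence $D(X)\to D(Y)$, and let $L,M$ be line bundles on $X,Y$ such that $\E\otimes\pi_X^*L\cong\E\otimes\pi_Y^*M$. Then $c_1(L)c_{n-1}(X)=c_1(M)c_{n-1}(Y)$.}

For $m\in\Z$, put
\[ V_m(X)=\bigoplus_{p,q}H^q(X,\Omega^p\otimes L^m), \]
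and define $V_m(Y)$ likewise using $M$. Supertraces are taken with respect to the parity of $p+q$. Let $N$ be the operator that multiplies each summand by $p$. If $x_1,\dots,x_n$ are the Chern roots of $X$, then Riemann--Roch gives
\[ \sum_p(s-1)^p\chi(\Omega^p\otimes L^m)=\int_Xe^{mc_1(L)}\prod_{i=1}^n\Big(x_i+s\,\frac{x_i}{e^{x_i}-1}\Big). \]
The coefficient of $s$ in the product is $c_{n-1}-\frac12nc_n$, whence
\begin{equation} \str\big(N\,|\,V_m(X)\big)=\tfrac12nc_n-m\,c_1(L)c_{n-1}. \label{slope}\end{equation}
For canonical bundles, Orlov \cite{Or1} showed that $V_m(X)\cong V_m(Y)$. Such an isomorphism need not commute with $N$. To control the commutator, we shall represent the isomorphism by an algebraic cycle. This is a version with line bundles of the passage from kernels to correspondences in \cite{Or2}.

Let $T_{XY}$ be the $\C^*$-bundle over $X\times Y$ consisting of triples $(x,y,u)$, where $u\colon L_x\to M_y$ is an isomorphism. Define
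\[ A(X,Y)=\varinjlim_Z A_*(Z)\otimes\Q, \]
the limit of the Chow groups of the {\it complete\/} closed subsets $Z\subset T_{XY}$. If $W$ is a third manifold with a line bundle, composition of isomorphisms gives a map $\mu\colon T_{XY}\times_YT_{YW}\to T_{XW}$. For $\gamma\in A(X,Y)$ and $\gamma'\in A(Y,W)$, set
\[ \gamma'\circ\gamma=\mu_*\Delta_Y^!(\gamma\times\gamma')\in A(X,W), \]
where $\Delta_Y^!$ is the refined Gysin map of the diagonal \cite[Chapter~6]{Fu}. For $\lambda\in\C^*$, let $\Delta_\lambda\subset T_{XX}$ consist of the triples $(x,x,\lambda\,{\rm id})$, and use the same symbol for $Y$.

\pro{Lemma 1}{Under the hypotheses of Theorem~4, there are $\phi\in A(X,Y)$ and $\psi\in A(Y,X)$ such that $\psi\circ\phi=[\Delta_\lambda]$ and $\phi\circ\psi=[\Delta_{\lambda'}]$ for some $\lambda,\lambda'\in\C^*$.}

\noindent To prove this we lift the kernel to $T_{XY}$. Let $J=\pi_X^*L^{-1}\otimes\pi_Y^*M$, and choose an isomorphism $v\colon\E\to\E\otimes J$. The projection $\varpi\colon T_{XY}\to X\times Y$ is affine, $\varpi_*\OO=\bigoplus_{k\in\Z}J^k$, and $u$ is a nowhere zero section of $\varpi^*J$. Let $\tilde\E$ be the cone of
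\[ \varpi^*v-u\colon\ \varpi^*\E\longrightarrow\varpi^*(\E\otimes J). \]
Identify source and target by means of $u$, and apply $\varpi_*$. The result is the endomorphism $v-1$ of $\bigoplus_k\E\otimes J^k$, in which $v$ maps each summand isomorphically to the next. On cohomology sheaves it is injective, and the summand $k=0$ maps isomorphically to its cokernel. Thus $\varpi_*\tilde\E\cong\E$. Since this complex is coherent and $\varpi$ is affine, the support of $\tilde\E$ is finite over $X\times Y$, and so complete.

The kernel $\E'$ of the inverse equivalence is the dual of $\E$, up to a shift and a line bundle. It therefore lifts in the same way to a complex $\tilde\E'$ on $T_{YX}$. Let $j$ be the inclusion of $T_{XY}\times_YT_{YX}$ in $T_{XY}\times T_{YX}$, and put
\[ \G=\mu_*j^*(\tilde\E\boxtimes\tilde\E'). \]
By flat base change and the projection formula, $\varpi_*\G$ is the convolution of $\E$ and $\E'$, namely the structure sheaf of the diagonal. Hence $\G$ is the structure sheaf of a section of $T_{XX}$ over the diagonal. Such a section is a morphism $X\to\C^*$, so $\G=\OO_{\Delta_\lambda}$ for some $\lambda$.

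Now let $\tau$ be the Riemann--Roch transformation of \cite[Chapter~18]{Fu}, which assigns to a complex supported on $Z$ an element of $A_*(Z)\otimes\Q$. It commutes with proper direct images and exterior products. On a smooth ambient variety it is the localized Chern character multiplied by the Todd class, and the former commutes with refined Gysin maps. As the normal bundle of $j$ is $TY$, we have $\tau\circ j^*=\td(Y)^{-1}\cap\Delta_Y^!\circ\tau$. Put
\[ \phi=\td(Y)^{-1}\cap\tau(\tilde\E),\qquad \psi=\td(X)^{-1}\cap\tau(\tilde\E'). \]
Then $\psi\circ\phi=\td(X)^{-1}\cap\tau(\G)=[\Delta_\lambda]$. The other composition is treated in the same way, and the lemma is proved.

\medbreak
We next make these cycles act on the spaces $V_m$. For trivial coefficients, a general theory of such actions is developed in \cite{CR}; we give a direct argument for what is needed here.

Let $h\colon Z\to S$ be a morphism from a projective scheme to a manifold, $E$ a line bundle on $S$, and $s$ a section of $h^*E$. If $\omega\in H^d(S,\Omega^d\otimes E^{-1})$, then on a resolution of any subvariety of $Z$ the product $s\,h^*\omega$ is an ordinary cohomology class of type $(d,d)$. It may be integrated when the subvariety has dimension $d$. When the subvariety has dimension $d+1$, the class vanishes on principal divisors. We therefore obtain a number $\int_\gamma s\,\omega$ for each $\gamma\in A_d(Z)$, compatibly with direct images and with products by Chern classes.

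Let $D\subset S$ be a submanifold of codimension $r\ge1$, and let $s$ now be a section of $E|_D$. By Serre duality there is a unique class $\delta\in H^r(S,\Omega^r\otimes E)$ such that $\int_S\delta\wedge\omega=\int_Ds\,\omega$ for all $\omega$.

\pro{Lemma 2}{Let $g\colon\Gamma\to S$ be a morphism from a manifold of dimension $d$, and let $D^![\Gamma]\in A_{d-r}(g^{-1}D)$ be the refined intersection. For any $\omega\in H^{d-r}(\Gamma,\Omega^{d-r}\otimes g^*E^{-1})$,
\[ \int_\Gamma g^*\delta\wedge\omega=\int_{D^![\Gamma]}s\,\omega. \]}

\noindent The class $\delta$ comes from $H^r_D(S,\Omega^r\otimes E)$. Elements of this group are determined locally, because the local cohomology sheaves of lower degree vanish. If $z_1,\dots,z_r$ are local equations of $D$, the element in question is a universal constant times $s\,dz_1\cdots dz_r/z_1\cdots z_r$. It follows that the formation of $\delta$ commutes with pull-back by any morphism transverse to $D$.

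In general we deform to the normal cone \cite[Chapter~5]{Fu}. Let $\hat S$ be the blow-up of $S\times\PP^1$ along $D\times\{0\}$. Its fibre over $0$ is the union of the blow-up $\tilde S$ of $S$ along $D$ and the bundle $\Pi=\PP(\nu\oplus1)$, where $\nu$ is the normal bundle of $D$. The strict transform of $D\times\PP^1$, with the section $s$, defines a class $\hat\delta\in H^r(\hat S,\Omega^r\otimes E)$. By transversality, $\hat\delta$ restricts to $\delta$ on $S\times\{\infty\}$ and to zero on $\tilde S$. On $\Pi$ the bundle $E$ is pulled back from $D$, so $s$ extends. The restriction of $\hat\delta$ to $\Pi$ is thus $s$ times the class of the zero section, that is $s\,c_r(\xi)$, where $\xi$ is the universal quotient bundle.

The blow-up of $\Gamma\times\PP^1$ along $g^{-1}D\times\{0\}$ maps to $\hat S\times\Gamma$, and on it the coefficients of $\hat\delta$ and $\omega$ cancel. Its fibre over $\infty$ is $\Gamma$. Its fibre over $0$ is the sum of a cycle lying over $\tilde S$ and the cycle $[\PP(C\oplus1)]$ lying over $\Pi$, where $C$ is the normal cone of $g^{-1}D$ in $\Gamma$. The two fibres are rationally equivalent, so
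\[ \int_\Gamma g^*\delta\wedge\omega=\int_{c_r(\xi)\cap[\PP(C\oplus1)]}s\,\omega. \]
The direct image of $c_r(\xi)\cap[\PP(C\oplus1)]$ in $g^{-1}D$ is $D^![\Gamma]$, by \cite[Proposition~3.3 and \S6.1]{Fu}. This proves the lemma.

\medbreak
For $\gamma\in A(X,Y)$, define $\gamma_m\colon V_m(X)\to V_m(Y)$ by
\[ \int_Y\gamma_m(\alpha)\wedge\beta=\int_\gamma u^m\,(\alpha\boxtimes\beta),\qquad\beta\in V_{-m}(Y). \]
A cycle of dimension $n-k$ raises bidegrees by $(k,k)$, and $[\Delta_\lambda]$ acts as multiplication by $\lambda^m$. The second part of the next lemma is a relative of the Lefschetz formulae in \cite{Po}.

\pro{Lemma 3}{{\rm(i)} $(\gamma'\circ\gamma)_m=\gamma'_m\gamma_m$.\\
{\rm(ii)} For each $\gamma\in A(X,X)$ there are finitely many $r_j\in\Q$ and $\lambda_j\in\C^*$ such that $\str(\gamma_m)=\sum_jr_j\lambda_j^m$ for all $m\in\Z$.}

\noindent We may suppose that $\gamma,\gamma'$ are subvarieties, with resolutions $\Gamma,\Gamma'$. Choose a homogeneous basis $\beta_i$ of $V_m(Y)$, and let $\beta_i^*\in V_{-m}(Y)$ satisfy $\int\beta_i\wedge\beta_j^*=\delta_{ij}$. By the K\"unneth formula,
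\[ \delta=\sum_i\beta_i^*\boxtimes\beta_i \]
is the class associated to the diagonal of $Y\times Y$ and the canonical section of $M^{-m}\boxtimes M^m$ along it. Let $g\colon\Gamma\times\Gamma'\to Y\times Y$ be the projection. For $\alpha\in V_m(X)$ and $\eta\in V_{-m}(W)$, we have
\begin{align*}
\int_W\gamma'_m\gamma_m(\alpha)\wedge\eta&=\sum_i\int_\Gamma u^m(\alpha\boxtimes\beta_i^*)\int_{\Gamma'}u'^m(\beta_i\boxtimes\eta)\\
&=\int_{\Gamma\times\Gamma'}g^*\delta\wedge u^mu'^m(\alpha\boxtimes\eta).
\end{align*}
By Lemma~2, this is the integral of $(u'u)^m(\alpha\boxtimes\eta)$ over $\Delta_Y^![\Gamma\times\Gamma']$, which gives (i).

For (ii), take $(Y,M)=(X,L)$. Only cycles of dimension $n$ contribute to the supertrace. If $a,b\colon\Gamma\to X$ are the two projections, then
\[ \str(\gamma_m)=\sum_i(-1)^{\deg\beta_i}\int_\Gamma u^m\,a^*\beta_i\wedge b^*\beta_i^*=\int_\Gamma u^m\,(b,a)^*\delta. \]
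The refined intersection $\Delta_X^![\Gamma]$ is represented by a zero-cycle $\sum r_j[z_j]$, which does not depend on $m$. At $z_j$ the maps $a$ and $b$ agree, so $u(z_j)$ is a scalar $\lambda_j\in\C^*$. Lemma~2 now yields (ii).

\medbreak
We can complete the proof of Theorem~4. By Lemmas~1 and~3(i), $\phi_m$ is an isomorphism that preserves parity, with inverse $\lambda^{-m}\psi_m$. Let $\phi^{(k)}$ be the component of $\phi$ of dimension $n-k$, and put $\dot\phi=\sum_kk\phi^{(k)}$. Then $N\phi_m-\phi_mN=\dot\phi_m$, and therefore
\[ \str\big(N\,|\,V_m(Y)\big)-\str\big(N\,|\,V_m(X)\big)=\lambda^{-m}\str\big((\psi\circ\dot\phi)_m\big). \]
By Lemma~3(ii), the right-hand side is a linear combination of exponential functions of $m$. By (\ref{slope}), the left-hand side is a constant plus
\[ m\big[\,c_1(L)c_{n-1}(X)-c_1(M)c_{n-1}(Y)\,\big]. \]
The function $m\mapsto m$ on $\Z$ is not a linear combination of exponential functions, so the bracket vanishes. Theorems~4 and~1 follow.

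\bigbreak
We turn to Theorem~3. Let $Z\subset X\times Y$ be the support of $\E$, with its reduced structure. Both projections of $Z$ are surjective with connected fibres \cite[\S6.1]{Hu}. Moreover $\pi_X^*K_X$ and $\pi_Y^*K_Y$ are numerically equivalent on $Z$, as observed by Kawamata \cite{Ka}; in our notation, they are isomorphic on the support of $\tilde\E$.

We use the quotient theorem of Campana \cite{Ca}, \cite[IV.4.16]{Ko}, in the following form. Given a proper algebraic family of connected closed subsets of a normal projective variety, there is a proper surjective morphism, defined on a dense open set, whose fibres are classes of the equivalence relation that the subsets generate. Let $f\colon X^0\to B$ be this morphism for the family $Z_y\subset X$, $y\in Y$.

The set $Y^0=\{y:Z_y\subset X^0\}$ is open, and $Z^0=Z\cap(X^0\times Y)$ equals $Z\cap(X\times Y^0)$. The image of $Z^0$ in $Y^0\times B$ maps properly and bijectively onto the smooth variety $Y^0$, so it is the graph of a morphism $f'\colon Y^0\to B$. This morphism is proper with connected fibres, and $f\pi_X=f'\pi_Y$ on $Z^0$. Shrink $B$ so that $B$, $f$ and $f'$ are smooth. Let $F\subset X$ and $F'\subset Y$ be the fibres over a point $b\in B$, and let $d$ be their common dimension.

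We claim that $d\le4$. The pairs of points of $X$ joined by a chain of $k$ subsets $Z_y$ form a closed set $R_k\subset X\times X$. Lifting curves to the complete variety of chains shows that the two pull-backs of $K_X$ are numerically equivalent on $R_k$. The irreducible variety $X^0\times_BX^0$ lies in the union of the $R_k$, and hence in one of them. In particular, $K_X$ is numerically trivial on the fibres of $f$. A section of a power of $K_X$ is then either zero or nowhere zero on each fibre, so $\kappa(K_X^{\pm1})\le n-d$. This proves the claim under the first two hypotheses.

Under the third, we cannot have $d=6$, since $K_X$ is not numerically trivial. Suppose that $d=5$. If $C,C'\subset X$ are curves which meet $X^0$ and dominate the curve $B$, then a curve in the closure of $C\times_BC'$ shows that
\[ (K_X\cdot C)/(F\cdot C)=(K_X\cdot C')/(F\cdot C'). \]
Such curves include general complete intersections, and so span the numerical classes of curves. Thus $c_1(X)$ is a multiple of $[F]$, and $c_1(X)^2=0$. This contradiction proves the claim.

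Next, for every $\alpha$ in the Grothendieck group $K(X)$,
\begin{equation} \Theta(\alpha\cdot[\OO_F])=\Theta(\alpha)\cdot[\OO_{F'}]. \label{fib}\end{equation}
Indeed, $[\E]$ is a combination of classes of coherent sheaves $\G$ on $Z$. For each of these, $\G\otimes\pi_X^*\OO_F$ and $\G\otimes\pi_Y^*\OO_{F'}$ are supported in the complete subset $Z\cap(F\times F')$ of $Z^0$. There, both are the product of $\G$ with the pull-back of $\OO_b$.

Following \cite{Ab1}, we now show that $\rk\Theta(A)\ne0$ for some line bundle $A$ on $X$. Suppose not. Take $\beta=(1-[\OO_Y(-1)])^d$ for an ample bundle $\OO_Y(1)$. The Chern character of $\beta\cdot[\OO_{F'}]$ is $r$ times the class of a point, with $r>0$. Put $\alpha=\Theta^{-1}(\beta)$ and
\[ z=\big(\ch(\alpha)\td(X)\big)\big|_F=\sum_kz_k,\qquad z_k\in H^{2k}(F,\Q). \]
Since $\Theta$ preserves the Euler form, (\ref{fib}) gives
\begin{equation} \int_F\ch(\zeta^\vee)\,z=r\cdot\rk\Theta(\zeta),\qquad\zeta\in K(X). \label{rank}\end{equation}
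Hence $z\ne0$, but $z$ is orthogonal to the subring generated by the divisor classes of $X$. In particular $z_d=0$.

Let $\iota\colon F\to X$ be the inclusion and $h$ an ample class on $X$. By Deligne's theorem \cite[4.1.1]{De}, the image of $\iota^*$ consists of the monodromy invariant classes. It is therefore a Hodge substructure stable under the Lefschetz decomposition. So the intersection form is non-degenerate on it, and $\iota_*$ is injective on it. For $k<d$, the class $\iota_*(z_kh^{d-1-k})$ is the class of a curve with rational coefficients, and is orthogonal to all divisors. It is thus zero, and so $z_kh^{d-1-k}=0$. With the hard Lefschetz theorem, this gives $z_0=z_1=z_{d-1}=0$.

The only remaining possibility is that $d=4$ and $z=z_2$ is primitive. Taking $\zeta=\alpha$ in (\ref{rank}) then gives $\int_Fz_2^2=r\cdot\rk\beta=0$, contrary to the Hodge--Riemann relations.

We may therefore choose $A$ with $\rk\Theta(A)\ne0$. The trace map splits $\OO_Y$ off the complex of endomorphisms of $\Theta(A)$, so
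\[ H^p(Y,\OO_Y)\subset{\rm Ext}^p(\Theta(A),\Theta(A))\cong H^p(X,\OO_X). \]
The same argument applies to $\Theta^{-1}$, with $F$ and $F'$ interchanged, and Theorem~3 is proved.

\bigbreak
Finally we deduce Theorem~2. Part (i) follows from the first corollary by comparing degrees and coefficients of $t^2$. For (ii), write $\vep^{p,q}=h^{p,q}(Y)-h^{p,q}(X)$. By Theorem~3 or by hypothesis, and by \cite{PS}, we have $\vep^{p,0}=0$ for $p\le3$. Using the symmetries of the Hodge diamond, (\ref{hh}) and (\ref{sig}) give
\[ \begin{array}{ll}
k=0:\ \ \vep^{2,2}=0,\ \ \vep^{3,3}=-2\vep^{1,1};\qquad&k=1:\ \ \vep^{3,2}=-\vep^{2,1};\\[3pt]
k=2:\ \ \vep^{3,1}=\vep^{4,2}=0;&k=3:\ \ \vep^{4,1}=0;\\[3pt]
k=4:\ \ \vep^{4,0}=\vep^{5,1}=0;&k=5,6:\ \ \vep^{5,0}=\vep^{6,0}=0.
\end{array} \]
Part (i) shows that $\vep^{1,1}=\vep^{2,1}=\vep$, and these values are the coefficients of (\ref{hodge}). Setting $y=-1$ gives the last assertion.

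\subsection*{3. Examples and further remarks}

Theorem~1 cannot be deduced from (\ref{hh}) and (\ref{sig}), nor from any invariant that is additive in semi-orthogonal decompositions. Five-dimensional examples of this limitation are given in \cite{Ab2,Kon}. Here is one that illustrates (\ref{six}).

\bigbreak\noindent{\bf Two rational sixfolds.} Let $X_1$ be the blow-up of a smooth six-dimensional quadric along a plane, and let $X_2$ be the blow-up of $\PP^6$ at two points. Their cohomology is of type $(p,p)$, and their even Betti numbers are
\[ 1,2,3,5,3,2,1\qquad\hbox{and}\qquad1,3,3,3,3,3,1. \]
Each has signature $-1$ and a full exceptional collection of length 17. However, (\ref{six}) gives
\[ c_1c_5(X_1)=189,\qquad c_1c_5(X_2)=237. \]
What the proof of Theorem~1 uses, beyond the motive, is the relation (\ref{serre}).

\bigbreak\noindent{\bf Fibrations over a curve.} Suppose that $K_X$ is the pull-back of a line bundle of degree $a$ on a curve, and let $F$ be a smooth fibre. Then
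\[ c_1c_{n-1}=-a\,e(F). \]
Here one would expect to prove Theorem~1 by restricting the equivalence to fibres, in the manner of Toda \cite{To}. That approach needs sections of powers of $K_X$, and in general there are none. The complete subvarieties of $T_{XY}$ take their place. They record isomorphisms between the canonical bundles of $X$ and $Y$, and these exist by Lemma~1 whatever the Kodaira dimension.

\bigbreak\noindent{\bf What remains in dimension six.} We have not shown that the integer $\vep$ of Theorem~2 is always zero. The right-hand side of (\ref{hodge}) vanishes at $y=-1$, so no further identity between Chern numbers and the $\chi_y$ genus can detect it. It would suffice to prove the derived invariance of $b_2$ or of $b_3$. When $c_1^2=0$, the numbers $h^{2,0}$ and $h^{3,0}$ must also be considered. When $c_1=0$, Theorem~1 says nothing, and Theorem~2(i) already follows by the method of \cite{Ab2}.

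The $k$th derivative of the twisted $\chi_y$ genus at $y=-1$ is a polynomial in $m$ of degree at most $k$, and its coefficient of $m^k$ is a non-zero multiple of $c_1(L)^kc_{n-k}$. One may therefore ask whether all the numbers $c_1^kc_{n-k}$ are derived invariants. For $k\ge2$, our argument would require a version of Lemma~3(ii) with powers of $N$ inserted in the supertrace, and we leave this question open.

\end{document}
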